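# Estimating total variation distance without learning: Gaussians, Bayesian networks and Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Gayen, Meel and Vinodchandran estimate the total variation distance between two structured distributions by first learning both. We improve their results for Gaussians, Bayesian networks and Ising models. For two unknown $n$-dimensional Gaussians, the sample complexity of additive $\varepsilon$-estimation is $\Theta(n/\varepsilon^2)$, down from $O(n^2/\varepsilon^2)$. For Bayesian networks with $N$ parameters on known graphs, it is $\Theta(N/(\varepsilon^2\log N))$ when $\varepsilon\le 1/\log^2N$. For arbitrary Ising models it is $\widetilde\Theta(n^2/\varepsilon^2)$. All estimators run in polynomial time.

## 1. Introduction

To *estimate the distance* between unknown distributions $P,Q$ is to output, from independent samples of both, a number within $\varepsilon$ of $d_{\rm TV}(P,Q)$ with probability at least $2/3$. Running times are in the real-arithmetic model with elementary functions. The letter $C$ denotes absolute constants that may change from line to line.

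### 1.1 Previous results

The main theorem of [BGMV] says that if one can evaluate distributions within distance $\beta$ of $P$ and $Q$, then one can estimate $d_{\rm TV}(P,Q)$ with error $O(\beta)$. Its applications therefore pay the full cost of learning. To our knowledge, the best previous results are as follows.

**Gaussians.** The best upper bound is $O(n^2/\varepsilon^2)$ [BGMV]. The classification estimator of [TXWSC] has a rate governed by its $\Theta(n^2)$ features. Covariance *testing* in Frobenius norm takes only $\Theta(n/\varepsilon^2)$ samples [CM], and there is a tolerant version [BCJG]. However, the Frobenius norm determines total variation only up to a constant factor [DMR1]. Random matrix theory gives asymptotically consistent estimators of normalized spectral divergences [CTZM], which do not include total variation.

**Bayesian networks.** Consider known graphs with $n$ nodes, in-degree at most $d$ and alphabet size $q\ge2$, and put $N=nq^{d+1}$. The bound of [BGMV] is $O(N\log N/\varepsilon^2)$; see also [BGKV]. Its logarithm is easily removed, because add-one smoothing has expected KL error at most $N/m$ from $m$ samples. We therefore take $O(N/\varepsilon^2)$ as the bound to beat. An $\Omega(n/\log n)$ lower bound holds already for product distributions [CDKS].

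**Ising models.** The algorithm of [BGMV] needs ferromagnetic models of width $d$ and uses $e^{O(d)}n^8\varepsilon^{-4}\log(n/\varepsilon)$ samples. With unlimited computation, $\widetilde O(n^2/\varepsilon^2)$ samples suffice to learn any Ising model [DMR2]. Efficient learning is known under width or functional-inequality assumptions [DKY], but evaluating the learned model still requires its partition function.

Other recent work assumes explicit parameters [BFS, ABG] or stronger oracles [PTXZ], which are different problems.

### 1.2 New results

**Theorem 1 (Gaussians).** The distance between two nondegenerate Gaussians on $\mathbb R^n$, with arbitrary unknown means and covariances, can be estimated with $O(n/\varepsilon^2)$ samples in time $O(n^3/\varepsilon^2)$.

The next theorem improves the $O(\beta)$ error in the main theorem of [BGMV] when the evaluator's errors are weakly correlated Poisson noise. One should think of $f$ as $P-Q$.

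**Theorem 2 (noisy evaluators).** Let $\Omega$ be finite, and let $(Z_c)$ be finitely many independent Poisson variables with unknown means $\lambda_c$. For known real functions $a,\varphi_c$ on $\Omega$, put
$$\hat f(x)=a(x)+\sum_cZ_c\varphi_c(x),\qquad f(x)=\mathbb E\hat f(x),\qquad R(x,y)=\operatorname{Cov}(\hat f(x),\hat f(y)).$$
Suppose a known function $v>0$ satisfies $R(x,x)\le v(x)^2$. For every $K\ge1$ there are explicit statistics $F(x)$ with
$$\mathbb E\Big|\sum_xF(x)-\|f\|_1\Big|\le\frac2{\sqrt K}\sum_xv(x)+\Big(2e^K\sum_{x,y}|R(x,y)|\Big)^{1/2}.$$

Here $\beta=\sum_xv(x)$ bounds the evaluator's expected $\ell_1$ error. If $\sum|R|\le\gamma\beta^2$ with $\gamma\le e^{-2}$, then $K=\frac12\log(1/\gamma)$ gives error $O(\beta/\sqrt{\log(1/\gamma)})$.

**Theorem 3 (Bayesian networks).** The distance between two Bayesian networks on known, possibly different, graphs can be estimated in time $\operatorname{poly}(N,1/\varepsilon)$ with
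$$O\Big(\frac N{\varepsilon^2\log N}+\frac{N\log N}{\varepsilon}\Big)$$
samples. No assumption is made on the conditional probabilities.

**Theorem 4 (Ising models).** The distance between any two Ising models on $\{\pm1\}^n$ can be estimated with $O(n^2\varepsilon^{-2}\log(2n/\varepsilon))$ samples in time $\operatorname{poly}(n,1/\varepsilon)$. The graphs, signs, widths and external fields are arbitrary.

**Theorem 5 (lower bounds).** For $\varepsilon$ below an absolute constant, estimating the distance requires

1. $\Omega(n/\varepsilon^2)$ samples for Gaussians;
2. $\Omega(N/(\varepsilon^2\log N))$ samples for Bayesian networks on some known graph, whenever $d\ge1$ and $n\ge2d$;
3. $\Omega(n^2/(\varepsilon^2\log n))$ samples for Ising models with $n\ge2$.

Theorem 5 follows from known techniques and bounds, and we include it to establish optimality. Theorem 1 is optimal in both parameters. Theorem 3 is optimal for $\varepsilon\le1/\log^2N$, while for larger $\varepsilon$ a gap of at most $\log N$ remains. Theorem 4 is optimal up to logarithms. We do not treat the causal models of [BGMV].

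Citing [DDK], the paper [BGMV] states that $\Omega(n/\varepsilon^2)$ samples are needed on a known graph. The hard instances of [DDK] use a random matching that is hidden from the tester, so that bound concerns unknown graphs. Theorem 3 shows that it fails for known graphs of bounded in-degree.

## 2. Gaussians: proof of Theorem 1

Let $P=N(\mu_1,\Sigma_1)$ and $Q=N(\mu_2,\Sigma_2)$. We take $3m$ samples from each and put $\eta=\sqrt{n/m}$. It suffices to achieve error $O(\eta)$ whenever $\eta\le c_0$, for a small absolute constant $c_0$.

### 2.1 Removing the means

Use $m$ samples from each distribution to form empirical means $\hat\mu_1,\hat\mu_2$. Then
$$\mathbb E\,d_{\rm TV}\big(N(\mu_j,\Sigma_j),N(\hat\mu_j,\Sigma_j)\big)\le\tfrac12\mathbb E|\Sigma_j^{-1/2}(\hat\mu_j-\mu_j)|\le\eta/2 .$$
So we may condition on these samples and replace each $\mu_j$ by $\hat\mu_j$. The mean difference $b$ is now known.

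Differences of pairs of the remaining samples, divided by $\sqrt2$, give independent vectors $X_l\sim N(0,\Sigma_1)$ and $Y_l\sim N(0,\Sigma_2)$ for $l\le m$.

### 2.2 A Fourier formula

Let $W$ be complex symmetric with positive definite real part. Each pivot of Gaussian elimination on $W$ has the form $z^*Wz$ with $z\ne0$, so it has positive real part. Define $\operatorname{ld}W$ as the sum of the principal logarithms of the pivots. This is a holomorphic branch of $\log\det$ on a convex set of matrices. It is real on real matrices and is computable in time $O(n^3)$.

For $t\in\mathbb R$ write
$$\alpha=\frac{1+it}2,\qquad\tau=\sqrt{1+t^2},\qquad M=\alpha\Sigma_1+\bar\alpha\Sigma_2 .$$
For densities we have $\min(P,Q)=\sqrt{PQ}\,e^{-|\log(Q/P)|/2}$. Also $e^{-|u|}=\int e^{itu}\,dt/(\pi\tau^2)$. These give the classical identity
$$1-d_{\rm TV}(P,Q)=\int_{\mathbb R}H(t)\frac{dt}{\pi\tau^2},\qquad H(t)=\int P^{\bar\alpha}Q^{\alpha},\qquad |H(t)|\le1. \tag{1}$$
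Moreover $H=e^h$, where
$$h(t)=\tfrac12\big[\alpha\operatorname{ld}\Sigma_1+\bar\alpha\operatorname{ld}\Sigma_2-\operatorname{ld}M\big]-\frac{\tau^2}8b^{\mathsf T}M^{-1}b. \tag{2}$$
Indeed, this is the usual Gaussian integral for $\int P^{1-\alpha}Q^\alpha$ with $\alpha\in(0,1)$, continued analytically to $0<\operatorname{Re}\alpha<1$. On our line, $\alpha(1-\alpha)=\tau^2/4$.

### 2.3 The estimator

Put $S_1=\frac1m\sum X_lX_l^{\mathsf T}$, $S_2=\frac1m\sum Y_lY_l^{\mathsf T}$ and $\hat M=\alpha S_1+\bar\alpha S_2$. Define
$$W_\pm=\frac1m\sum_l(\sqrt\alpha X_l\pm\sqrt{\bar\alpha}Y_l)(\sqrt\alpha X_l\pm\sqrt{\bar\alpha}Y_l)^{\mathsf T}=\hat M\pm\frac\tau{2m}\sum_l(X_lY_l^{\mathsf T}+Y_lX_l^{\mathsf T}).$$
The transposes carry no complex conjugation. Set
$$\hat h(t)=\tfrac12\Big[\alpha\operatorname{ld}S_1+\bar\alpha\operatorname{ld}S_2-\frac{\operatorname{ld}W_++\operatorname{ld}W_-}2\Big]-\frac{\tau^2}8b^{\mathsf T}\hat M^{-1}b .$$
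The four log-determinants will have the same bias at every order of their power series. Their coefficients sum to zero, so these biases cancel.

Let $\hat H(t)$ be the point of the closed unit disc nearest to $e^{\hat h(t)}$, or $0$ if $\hat h(t)$ is undefined. With $T=c_0/\eta\ge1$, the estimator is
$$\hat D=1-\int_{-T}^T\operatorname{Re}\hat H(t)\frac{dt}{\pi\tau^2}.$$
The integral is the mean of a bounded function of a Cauchy variable. Averaging over $O(\varepsilon^{-2})$ draws of $t$ evaluates it to within $\varepsilon/10$ with probability $0.99$. The total time is $O(mn^2+n^3\varepsilon^{-2})$.

### 2.4 A lemma on traces

Let $\Gamma$ be a $2n\times m$ matrix of independent standard normals, and let $G=\Gamma\Gamma^{\mathsf T}/m-I$. With probability at least $1-2e^{-u^2/2}$, all singular values of $\Gamma$ lie within $\sqrt{2n}+u$ of $\sqrt m$ [DS, Theorem II.13]. Integrating this tail bound gives, for the operator norm,
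$$(\mathbb E\|G\|^p)^{1/p}\le C\eta\qquad(1\le p\le2n). \tag{3}$$

**Lemma 6.** Let $U\in\mathbb C^{n\times2n}$ satisfy $UU^{\mathsf T}=I$ and $\|U\|^2\le\kappa$. Put $g_k=\operatorname{tr}\big((UGU^{\mathsf T})^k\big)$. Then $\mathbb Eg_k$ does not depend on $U$, and
$$\big(\mathbb E|g_k-\mathbb Eg_k|^2\big)^{1/2}\le k(C\kappa\eta)^k\qquad(1\le k\le n).$$

*Proof.* We have $UGU^{\mathsf T}=(U\Gamma)(U\Gamma)^{\mathsf T}/m-I$. So $g_k$ is a fixed polynomial in the entries of $U\Gamma$, with no conjugates. Wick's formula is multilinear and therefore holds for complex linear forms in Gaussians. It expresses $\mathbb Eg_k$ through the numbers
$$\mathbb E[(U\Gamma)_{jl}(U\Gamma)_{j'l'}]=\delta_{jj'}\delta_{ll'},$$
which do not depend on $U$.

The gradient of $g_k$ with respect to $\Gamma$ is $(2k/m)B\Gamma$, where $B=U^{\mathsf T}(UGU^{\mathsf T})^{k-1}U$. This matrix has rank at most $n$ and norm at most $\kappa^k\|G\|^{k-1}$. Also $\|\Gamma\|^2\le m(1+\|G\|)$. The Gaussian Poincaré inequality, applied to the real and imaginary parts, gives
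$$\mathbb E|g_k-\mathbb Eg_k|^2\le4k^2\eta^2\kappa^{2k}\,\mathbb E\big[\|G\|^{2k-2}(1+\|G\|)\big].$$
Now apply (3). ∎

### 2.5 The error at one frequency

Both $h$ and $\hat h$ are invariant under an invertible real linear change of coordinates. For the analysis we may therefore assume
$$\Sigma_1=I+A,\qquad\Sigma_2=I-A,\qquad A=\operatorname{diag}(a_j),\quad|a_j|<1.$$
Then $M=I+itA$ and $\|M^{-1}\|\le1$. Define the following functions of $t$:
$$\Lambda=\sum_j\log(1+t^2a_j^2),\qquad J^2=\sum_j\frac{a_j^2}{1+t^2a_j^2},\qquad w=\frac{\tau^2}8\sum_j\frac{b_j^2}{1+t^2a_j^2}=\frac{\tau^2}8|M^{-1}b|^2.$$
Taking real parts in (2) gives
$$|H(t)|\le e^{-\Lambda/4-w}. \tag{4}$$

Let $\Gamma$ have columns $(\Sigma_1^{-1/2}X_l,\Sigma_2^{-1/2}Y_l)$. By (3), the event $\mathcal E=\{\|G\|\le C_1\eta\}$ has probability at least $0.99$ for an absolute constant $C_1$. Fix $|t|\le T$. Then $\tau\eta\le2c_0$, which is as small as we wish.

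**The determinant terms.** Put $V_\pm=[\sqrt\alpha\,\Sigma_1^{1/2},\ \pm\sqrt{\bar\alpha}\,\Sigma_2^{1/2}]$. Then
$$V_\pm V_\pm^{\mathsf T}=M,\qquad V_\pm V_\pm^*=\tau I,\qquad W_\pm=M+V_\pm GV_\pm^{\mathsf T}.$$
Lemma 6 applies to $U_1=[I,0]$ and $U_2=[0,I]$ with $\kappa=1$. It applies to $U_\pm=M^{-1/2}V_\pm$ with $\kappa=\tau$. Write $E_\nu=U_\nu GU_\nu^{\mathsf T}$ for $\nu\in\{1,2,+,-\}$.

On $\mathcal E$ we have $\|W_\pm-M\|\le C_1\tau\eta\le1/2$, so the segment from $M$ to $W_\pm$ lies in the domain of $\operatorname{ld}$. Since $W_\pm=M^{1/2}(I+E_\pm)M^{1/2}$ and $\|E_\pm\|\le1/2$, continuity along this segment gives
$$\operatorname{ld}W_\pm-\operatorname{ld}M=\sum_{k\ge1}\frac{(-1)^{k+1}}k\operatorname{tr}E_\pm^k .$$
The same expansion holds for $\operatorname{ld}S_j-\operatorname{ld}\Sigma_j$, with $E_j$. Hence, on $\mathcal E$,
$$\hat h-h=\tfrac12\xi_1+\xi'+\zeta,$$
where
$$\xi_k=\alpha\operatorname{tr}E_1^k+\bar\alpha\operatorname{tr}E_2^k-\tfrac12\operatorname{tr}E_+^k-\tfrac12\operatorname{tr}E_-^k,$$
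$$\xi'=\sum_{k\ge2}\frac{(-1)^{k+1}}{2k}\xi_k,\qquad\zeta=-\frac{\tau^2}8b^{\mathsf T}(\hat M^{-1}-M^{-1})b .$$

Lemma 6 gives $\mathbb E\xi_k=0$. Since $|\alpha|=\tau/2$, it also gives $\mathbb E|\xi_k|\le2k(C\tau\eta)^k$ for $k\le n$. For $k>n$ the same bound holds pointwise on $\mathcal E$, because $|\operatorname{tr}E_\nu^k|\le n\|E_\nu\|^k\le k\|E_\nu\|^k$. Summing a geometric series,
$$\mathbb E[\mathbf 1_{\mathcal E}|\xi'|]\le C\tau^2\eta^2. \tag{5}$$

In $\xi_1$ the off-diagonal blocks of $G$ cancel between the two signs. The coefficient of $G_{jj}$ is
$$\alpha\Big(1-\frac{1+a_j}{1+ita_j}\Big)=-\frac{\tau^2}2\cdot\frac{a_j}{1+ita_j},$$
and the coefficient of $G_{n+j,n+j}$ is its negative. The diagonal entries of $G$ are independent and centered, with variance $2/m$. Since $\tau^2J^2\le n$,
$$\mathbb E|\xi_1|^2=\tau^4J^2/m\le\tau^2\eta^2. \tag{6}$$

**The mean term.** On $\mathcal E$ the matrix $D=\hat M-M$ has norm at most $C_1\tau\eta\le1/2$, because $\hat M=(W_++W_-)/2$. We have
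$$\hat M^{-1}-M^{-1}=-M^{-1}D(I+M^{-1}D)^{-1}M^{-1}.$$
Therefore
$$|\zeta|\le2C_1\tau\eta\,w\le w/2. \tag{7}$$

**Combining the terms.** By (5) and (6), the part of $\mathcal E$ where $|\xi_1|>1$ or $|\xi'|>1/2$ has probability at most $C\tau^2\eta^2$. There we use $|\hat H-H|\le2$.

On the rest of $\mathcal E$ we have $|\hat h-h|\le1+w/2$. Projection onto the disc does not increase the distance to $H$. So $|e^z-1|\le|z|e^{|z|}$ and (4) give
$$|\hat H-H|\le e^{1-\Lambda/4-w/2}\,|\hat h-h|.$$
Together with (5)–(7), this yields
$$\frac{\mathbb E[\mathbf 1_{\mathcal E}|\hat H-H|]}{\tau^2}\le C\Big(\eta^2+\frac{Je^{-\Lambda/4}}{\sqrt m}+\eta\,\frac w\tau e^{-w/2-\Lambda/4}\Big). \tag{8}$$

### 2.6 Integrating over frequencies

We claim that, uniformly in $A$ and $b$,
$$\int_{\mathbb R}Je^{-\Lambda/4}\,dt\le C,\qquad\int_{\mathbb R}\frac w\tau e^{-w/2-\Lambda/4}\,dt\le C. \tag{9}$$
Let $a=\|A\|_F$, and split the line into two ranges.

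*The range $a|t|\le1$.* Here $J\le a$, so the first integral contributes at most $2$. Also $\tau^2|b|^2/16\le w\le\tau^2|b|^2/8$, so
$$\frac w\tau e^{-w/2}\le C\frac{\sqrt w}\tau e^{-w/4}\le C|b|e^{-t^2|b|^2/64}.$$
The last expression has integral at most $C$.

*The range $a|t|>1$.* Here we use $t^2J^2\le\Lambda$ and $e^\Lambda\ge1+a^2t^2$. Both integrands are at most $C|t|^{-1}e^{-\Lambda/8}\le C|t|^{-1}(a|t|)^{-1/4}$, whose integral over this range is at most $C$. This proves (9).

By (1), (8) and (9),
$$\mathbb E\big[\mathbf 1_{\mathcal E}|\hat D-d_{\rm TV}(P,Q)|\big]\le\frac2{\pi T}+C(T\eta^2+m^{-1/2}+\eta)\le C\eta .$$
Markov's inequality, applied here and in §2.1, proves Theorem 1 with $m=\lceil Cn/\varepsilon^2\rceil$. ∎

## 3. Noisy evaluators: proof of Theorem 2

The idea of estimating an approximation to $|u|$ without bias comes from [LNS]; see also [CL, VV, JHW]. Those works have independent noise across coordinates. In our application, exponentially many coordinates share the same few noise variables, so we need a covariance bound.

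Put $T_x=\sqrt K/v(x)$ and define
$$\Psi_t(x)=e^{ita(x)}\prod_c(1+it\varphi_c(x))^{Z_c},\qquad F(x)=\frac2\pi\int_0^{T_x}\frac{1-\operatorname{Re}\Psi_t(x)}{t^2}\,dt .$$
We have $\Psi_0=1$ and $\operatorname{Re}\Psi_0'=0$. Every factor has modulus at least one, so $|\Psi_t''|\le(|a|+\sum Z_c|\varphi_c|)^2|\Psi_t|$. Thus, for $0<t\le T_x$,
$$\frac{|1-\operatorname{Re}\Psi_t(x)|}{t^2}\le\Big(|a(x)|+\sum_cZ_c|\varphi_c(x)|\Big)^2\exp\Big(\frac{T_x^2}2\sum_cZ_c\varphi_c(x)^2\Big). \tag{10}$$
The right side has finite moments of all orders, which justifies the interchanges of integrals below.

Note that $R(x,y)=\sum_c\lambda_c\varphi_c(x)\varphi_c(y)$. The identity $\mathbb E(1+z)^{Z_c}=e^{\lambda_cz}$ gives
$$\mathbb E\Psi_t(x)=e^{itf(x)},\qquad\mathbb E[\Psi_s(x)\Psi_t(y)]=e^{isf(x)+itf(y)-stR(x,y)}. \tag{11}$$
Since $|u|=\frac2\pi\int_0^\infty(1-\cos tu)t^{-2}dt$, the bias satisfies
$$0\le|f(x)|-\mathbb EF(x)\le\frac4{\pi T_x}\le\frac{2v(x)}{\sqrt K}. \tag{12}$$

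For $0\le s\le T_x$ and $0\le t\le T_y$, put $z=stR(x,y)$. By Cauchy–Schwarz, $|z|\le T_xT_y|R(x,y)|\le K$. Using (11) and $\operatorname{Re}\Psi_t=(\Psi_t+\Psi_{-t})/2$, the covariance of $\operatorname{Re}\Psi_s(x)$ and $\operatorname{Re}\Psi_t(y)$ is
$$\cos(sf(x))\cos(tf(y))(\cosh z-1)+\sin(sf(x))\sin(tf(y))\sinh z .$$
This differs from $z\sin(sf(x))\sin(tf(y))$ by at most $e^{|z|}-1-|z|\le z^2e^K/K^2$.

Now integrate against $4\,ds\,dt/(\pi^2s^2t^2)$. Since $|\int_0^T\sin(tu)\,dt/t|\le2$ for all $T$ and $u$,
$$|\operatorname{Cov}(F(x),F(y))|\le\frac4{\pi^2}\Big(4|R(x,y)|+\frac{e^K}{K^2}T_xT_yR(x,y)^2\Big)\le2e^K|R(x,y)| .$$
Summing over $x,y$ bounds the variance of $\sum_xF(x)$. Together with (12), this proves the theorem. ∎

## 4. Bayesian networks: proof of Theorem 3

We linearize each network around a rough estimate and apply Theorem 2. Let $L=C_0\log N$ with $C_0$ a large constant, and assume $m\ge NL$. We describe the construction for $P$. The construction for $Q$ is identical and independent.

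In this section, *likely* means having probability at least $0.999$. Each such claim follows from Chernoff bounds of the form $2e^{-\Omega(L)}$ and a union bound over $O(N)$ events.

### 4.1 Rows and cells

A *row* $r$ consists of a node and an assignment to its parents. A *cell* $c\subset r$ also specifies the value of the node. We identify rows and cells with the corresponding events, and write $r(c)$ for the row of $c$. There are at most $N/q$ rows and at most $N$ cells.

Let $\pi_r,\pi_c$ be their probabilities under $P$, and let $p_c$ be the conditional probability of $c$ given its row. Every $x$ lies in one cell per node, and $P(x)=\prod_{c\ni x}p_c$.

Draw $m$ samples, and let $M_r,M_c$ be the numbers of samples in each row and cell. It is likely that, for every row or cell $B$,
$$\max(M_B,m\pi_B)\ge L\quad\Longrightarrow\quad M_B/2\le m\pi_B\le2M_B. \tag{13}$$
Condition on counts satisfying (13). Call $B$ *heavy* if $M_B\ge L$. Define
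$$s(x)=\sum_{c\ni x}\frac1{M_c},\qquad\mathcal G_P=\{x:s(x)\le1/L\},$$
with $1/0=\infty$. All rows and cells of a point of $\mathcal G_P$ are heavy.

Each non-heavy cell has $\pi_c\le2L/m$, and $\sum_{c\text{ heavy}}\pi_c/M_c\le2N/m$. A union bound and Markov's inequality give
$$\sum_{x\in\mathcal G_P}P(x)s(x)\le\frac{2N}m,\qquad P(\mathcal G_P^{\,c})\le\frac{4NL}m. \tag{14}$$

### 4.2 The evaluator

For each heavy row $r$ we want $M_r+\operatorname{Poi}(M_r)$ draws from $(p_c)_{c\subset r}$, independently across rows. We obtain them from $12m$ fresh samples of $P$.

To justify this, give each row an independent infinite i.i.d. list with its conditional law. Generate the fresh samples in topological order, reading the next unused entry of a list whenever its row is visited. The samples are i.i.d. from $P$ and reveal an initial segment of each list. It is likely that every heavy row is visited at least $3M_r$ times and needs at most $3M_r$ entries. We therefore analyze the ideal experiment in which all requested entries are available. The algorithm agrees with it on this likely event.

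Let $\hat p_c$ be the empirical frequencies in the first $M_r$ entries. Let $\hat P$ be the network with these conditional probabilities, taking them uniform in non-heavy rows. The remaining requested entries give independent counts $Z_c\sim\operatorname{Poi}(\lambda_c)$ with $\lambda_c=M_{r(c)}p_c$. Put $Z_r=\sum_{c\subset r}Z_c$. By (13), $\lambda_c\ge M_c/4$ for heavy cells.

For $x\in\mathcal G_P$, independence across rows gives $\mathbb E\hat P(x)=P(x)$ and
$$\mathbb E\hat P(x)^2\le P(x)^2\prod_{c\ni x}(1+1/\lambda_c)\le P(x)^2(1+8s(x))\le2P(x)^2. \tag{15}$$

For heavy cells put $\delta_c=p_c/\hat p_c-1$ and $\Delta_c=\frac12\sqrt{L/M_c}\le\frac12$. Put $\Delta_c=0$ for other cells. Let $\mathcal E_P$ be the event that $|\delta_c|\le\Delta_c$ for every heavy cell. This event is likely, because $\lambda_c\Delta_c^2\ge L/16$. It is independent of the $Z_c$.

Define $\hat f_P=0$ outside $\mathcal G_P$. On $\mathcal G_P$ define
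$$\hat f_P(x)=\hat P(x)\Big[1+\sum_{c\ni x}\frac1{M_{r(c)}}\Big(\frac{Z_c}{\hat p_c}-Z_{r(c)}\Big)\Big].$$
Given $\hat p$, this has the form required by Theorem 2. Let $f_P$ and $R_P$ be its conditional mean and covariance. On $\mathcal G_P$ we have $f_P(x)=\hat P(x)(1+\sum_{c\ni x}\delta_c)$.

### 4.3 Linearization error

Work on $\mathcal E_P$ and fix $x\in\mathcal G_P$. Put $u=\log(P(x)/\hat P(x))=\sum_{c\ni x}\log(1+\delta_c)$. Then
$$\Big|u-\sum_{c\ni x}\delta_c\Big|\le\sum_{c\ni x}\delta_c^2\le Ls(x)/4.$$
From $\log y\le y-1$ we also get
$$0\le P(x)-\hat P(x)(1+u)\le\frac{(\hat P(x)-P(x))^2}{P(x)} .$$
Take expectations, sum over $x$, and use (14) and (15):
$$\mathbb E\big[\mathbf 1_{\mathcal E_P}\|f_P-P\|_1\big]\le CNL/m. \tag{16}$$

### 4.4 Variance and covariance

For $x,y\in\mathcal G_P$ we have $R_P(x,y)=\hat P(x)\hat P(y)\rho(x,y)$, where
$$\rho(x,y)=\sum_{r\ni x,y}\frac1{M_r}\Big[\mathbf 1_{c=c'}\frac{(1+\delta_c)^2}{p_c}-1-\delta_c-\delta_{c'}\Big].$$
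Here and below, such sums run over heavy rows containing both points, and $c,c'$ are the cells of $x,y$ in that row.

On $\mathcal E_P$ we have $\rho(x,x)\le\frac94\sum_{c\ni x}1/\lambda_c\le9s(x)$. So we take $v_P=3\hat P\sqrt s$ on $\mathcal G_P$, and $v_P=0$ elsewhere. By (14) and Cauchy–Schwarz,
$$\mathbb E\sum_xv_P(x)\le3\sqrt{2N/m}. \tag{17}$$

On $\mathcal E_P$ we also have $|\rho|\le|\rho_0|+\rho_1$, where
$$\rho_0(x,y)=\sum_{r\ni x,y}\frac{\mathbf 1_{c=c'}/p_c-1}{M_r},\qquad\rho_1(x,y)=\sum_{r\ni x,y}\frac{3\Delta_c\mathbf 1_{c=c'}/p_c+\Delta_c+\Delta_{c'}}{M_r}.$$
These two functions do not depend on $\hat p$, and they are defined on the whole support of $P$.

Draw $x,y$ independently from $P$ and reveal their coordinates together in topological order. Given a past that puts both in row $r$, the variable $\mathbf 1_{c=c'}/p_c-1$ has mean zero and second moment at most $q$. Thus $\rho_0$ is a sum of martingale differences, and by (13),
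$$\mathbb E_{x,y}\,\rho_0^2\le\sum_{r\text{ heavy}}\frac{q\pi_r^2}{M_r^2}\le\frac{4N}{m^2}.$$
Next, (13) gives $\pi_c\Delta_c\le\sqrt{L/m}\le N^{-1/2}$. Hence
$$\mathbb E_{x,y}\,\rho_1=5\sum_{r\text{ heavy}}\frac{\pi_r}{M_r}\sum_{c\subset r}\pi_c\Delta_c\le\frac{10\sqrt N}m .$$
By (15), $\mathbb E[\hat P(x)\hat P(y)]\le2P(x)P(y)$ for $x,y\in\mathcal G_P$. Therefore
$$\mathbb E\Big[\mathbf 1_{\mathcal E_P}\sum_{x,y}|R_P(x,y)|\Big]\le\frac{24\sqrt N}m. \tag{18}$$
This is smaller than the square of the bound (17) by a factor of order $\sqrt N$, which produces the logarithmic saving.

### 4.5 The estimator and its running time

Condition on rough estimates satisfying $\mathcal E_P\cap\mathcal E_Q$. Apply Theorem 2 on $\Omega=\mathcal G_P\cup\mathcal G_Q$ with
$$\hat f=\hat f_P-\hat f_Q,\qquad R=R_P+R_Q,\qquad v=v_P+v_Q,\qquad K=1+\tfrac14\log N.$$
Averaging over the rough estimates and using (16)–(18),
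$$\mathbb E\Big[\mathbf 1_{\mathcal E_P\cap\mathcal E_Q}\Big|\tfrac12\sum_xF(x)-d_{\rm TV}(P,Q)\Big|\Big]\le C\Big(\sqrt{\frac N{m\log N}}+\frac{N^{3/8}}{\sqrt m}+\frac{N\log N}m\Big).$$
The middle term is at most a constant times the first. Markov's inequality gives the stated sample bound.

It remains to evaluate the sum efficiently. Draw $x$ from the known distribution $\mu=(\hat P+\hat Q)/2$. If $x\notin\Omega$, return $0$. Otherwise draw $t$ uniformly from $[0,T_x]$ and return
$$\frac{2T_x}{\pi\mu(x)}\cdot\frac{1-\operatorname{Re}\Psi_t(x)}{t^2}. \tag{19}$$
Given the data, the mean of this quantity is $\sum_xF(x)$.

It is likely that the count $Z_B$ of every heavy row or cell $B$ is at most twice its mean. Put $\omega=\hat P\mathbf 1_{\mathcal G_P}+\hat Q\mathbf 1_{\mathcal G_Q}\le2\mu$. On that event, the formula for $\hat f$ gives
$$|a|+\sum_cZ_c|\varphi_c|\le6n\omega,\qquad\sum_cZ_c\varphi_c^2\le3v^2.$$
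Also $s(x)\ge1/m$, so $T_x\le\sqrt{Km}/\omega(x)$. By (10), the quantity (19) has absolute value at most $Cn^2\sqrt{Km}\,e^{3K/2}=\operatorname{poly}(N,1/\varepsilon)$.

Polynomially many repetitions therefore estimate its mean to within $\varepsilon/10$ with probability $0.99$. They use no further samples from $P$ or $Q$. ∎

## 5. Ising models: proof of Theorem 4

Estimating a divergence by fitting a density ratio or a classifier is a known idea [KSS, TXWSC]. Our contribution here is a finite-sample, polynomial-time guarantee that is uniform over all parameter values.

Let $\phi(x)\in\{\pm1\}^k$ list the multilinear monomials of degree at most two, so $k=1+n+\binom n2$. There is a vector $w^*$ with
$$\tfrac12\log(P(x)/Q(x))=\langle w^*,\phi(x)\rangle.$$
Its constant coordinate absorbs both partition functions.

For $j\le m$, draw a uniform sign $y_j$. Then draw $x_j$ from $P$ if $y_j=1$ and from $Q$ otherwise, and put $\phi_j=\phi(x_j)$. Given $x_j$, the label has law $p_{w^*,j}$, where
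$$p_{w,j}(y)=\frac{e^{y\langle w,\phi_j\rangle}}{2\cosh\langle w,\phi_j\rangle}.$$
Since $\tanh\langle w^*,\phi\rangle=(P-Q)/(P+Q)$,
$$d_{\rm TV}(P,Q)=\mathbb E|\tanh\langle w^*,\phi_j\rangle|. \tag{20}$$
The negative log-likelihood is the convex function
$$\mathcal L(w)=\sum_j\log\big(1+e^{-2y_j\langle w,\phi_j\rangle}\big)=\sum_j\log(2\cosh\langle w,\phi_j\rangle)-\langle w,z\rangle,\qquad z=\sum_jy_j\phi_j .$$

**Optimization.** We first show that a near-minimizer of bounded size exists. Choose $w$ with $\mathcal L(w)\le\min(\inf\mathcal L+\frac14,\mathcal L(0))$. Its margins $u_j=y_j\langle w,\phi_j\rangle$ are at least $-m$. Let $\ell_j$ be $\min(u_j,m)$ rounded down to a multiple of $1/m$.

The system $y_j\langle w',\phi_j\rangle\ge\ell_j$, $j\le m$, is feasible. Its coefficients are $\pm1$ and $|\ell_j|\le m$. Cramer's rule, applied to a minimal face, gives a solution with $\|w'\|_\infty\le m\,k!$. The function $\log(1+e^{-2u})$ is decreasing and $2$-Lipschitz, so
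$$\mathcal L(w')\le\mathcal L(w)+2+me^{-2m}\le\inf\mathcal L+3.$$

The box $\|w'\|_\infty\le m\,k!$ has polynomial bit size. The ellipsoid method on this box therefore finds, in time $\operatorname{poly}(m,k)$, a point $\hat w$ with $\mathcal L(\hat w)\le\mathcal L(w^*)+4$. We run it deterministically, using only $(\phi_j)_j$ and $z$ as input. The output of the estimator is
$$\frac1m\sum_j|\tanh\langle\hat w,\phi_j\rangle|.$$

**Accuracy.** Condition on $x_1,\dots,x_m$. The vector $z$ has at most $(m+1)^k$ possible values. So $\hat w$ lies in a fixed set $\mathcal W$ of at most that size.

Put $d_j(w)=d_{\rm TV}(p_{w,j},p_{w^*,j})=\frac12|\tanh\langle w,\phi_j\rangle-\tanh\langle w^*,\phi_j\rangle|$. Any two distributions satisfy $\sum\sqrt{pp'}\le(1-d_{\rm TV}(p,p')^2)^{1/2}$. Hence, for fixed $w$,
$$\mathbb E\,e^{(\mathcal L(w^*)-\mathcal L(w))/2}=\prod_j\sum_y\sqrt{p_{w,j}(y)p_{w^*,j}(y)}\le\exp\Big(-\frac12\sum_jd_j(w)^2\Big).$$
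By Markov's inequality and a union bound, with probability at least $0.9$, every $w\in\mathcal W$ satisfies
$$\sum_jd_j(w)^2\le\mathcal L(w)-\mathcal L(w^*)+2\log(10|\mathcal W|).$$

Apply this to $\hat w$. By Cauchy–Schwarz, the output is within $C\sqrt{k\log(m+1)/m}$ of $\frac1m\sum_j|\tanh\langle w^*,\phi_j\rangle|$. By (20), that average is within $C/\sqrt m$ of $d_{\rm TV}(P,Q)$ with probability at least $0.9$. Taking $m=\lceil Ck\varepsilon^{-2}\log(k/\varepsilon)\rceil$ proves the theorem. ∎

## 6. Lower bounds: proof of Theorem 5

**Gaussians.** This is the standard rank-one mixture argument, as in [CM]. Let $Q=N(0,I)$ and $P_v=N(0,I+\theta vv^{\mathsf T})$, where $v$ is uniform on $\{\pm n^{-1/2}\}^n$ and $\theta=18\varepsilon\le1/2$. The event $|\langle v,x\rangle|\le1$ shows that $d_{\rm TV}(P_v,Q)\ge\theta/6=3\varepsilon$. So an estimator distinguishes $P=Q$ from $P=P_v$.

For independent $v,v'$ and $m\le n/(10\theta^2)$, Gaussian integration gives
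$$1+\chi^2\big(\mathbb E_vP_v^{\otimes m}\,\|\,Q^{\otimes m}\big)=\mathbb E(1-\theta^2\langle v,v'\rangle^2)^{-m/2}\le\mathbb Ee^{m\theta^2\langle v,v'\rangle^2}\le\Big(1-\frac{2m\theta^2}n\Big)^{-1/2}<1.12 .$$
The second inequality uses that $\sqrt n\langle v,v'\rangle$ is $1$-subgaussian. The two sample laws are thus at distance less than $1/3$, so no test succeeds with probability $2/3$ under both.

For the other two parts we use the following published bound. For $S\ge2$ and $\varepsilon$ below an absolute constant, estimating the distance between arbitrary distributions on $S$ points requires $\Omega(S/(\varepsilon^2\log S))$ samples. This is the tolerant identity testing lower bound of [CJKL], with both thresholds constant multiples of $\varepsilon$; see also [VV, JHW]. The case $S=2$ covers bounded $N$ or $n$, so assume these are large.

**Bayesian networks.** Put a complete DAG on the first $d-1$ nodes. Arrange the other $n-d+1$ nodes in a directed path, and give each of them the first $d-1$ nodes as additional parents. Split the alphabet into sets $A_0,A_1$ of sizes $\lfloor q/2\rfloor$ and $\lceil q/2\rceil$. Consider the strings
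$$(a,\ b,\dots,b,\ b',\dots,b'),\qquad a\in[q]^{d-1},\quad b\in A_0,\quad b'\in A_1,$$
in which both runs are nonempty. There are $q^{d-1}\lfloor q^2/4\rfloor(n-d)\ge N/9$ of them.

Every distribution on these strings is a Bayesian network on this graph. Indeed, given $a$, a path symbol in $A_0$ determines the entire past, and a path symbol in $A_1$ determines the next symbol. The cited bound now applies.

**Ising models.** Use $0/1$ variables $u_1,\dots,u_{\lfloor n/2\rfloor}$ and $v_1,\dots,v_{\lceil n/2\rceil}$. Given a positive distribution $(p_{ij})$ on pairs, consider the law proportional to
$$\exp\Big(\sum_{i,j}u_iv_j\log p_{ij}-B\Big(\sum_iu_i-1\Big)^2-B\Big(\sum_jv_j-1\Big)^2\Big).$$
After changing to $\pm1$ variables, this is an Ising model. As $B\to\infty$ it converges to $(p_{ij})$, placed on the configurations with exactly one $u_i=1$ and exactly one $v_j=1$.

Thus every distribution on $\lfloor n^2/4\rfloor$ points is a limit of Ising models. By continuity, an $m$-sample estimator for all Ising models estimates the distance between such limits to within $2\varepsilon$. The cited bound finishes the proof. ∎
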